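\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proofof}[1]{ {\noindent \em Proof of #1.}\/}{\hfill\qedsymbol\bigskip}

\newcommand{\RR}{{\mathbb{R}}}
\DeclareMathOperator{\detr}{det}
\DeclareMathOperator{\rand}{rand}

\begin{document}

\title{Parametrized Metrical Task Systems by Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Bubeck and Rabani studied metrical task systems whose requests come from a known set of size $m$.
They showed that on an $n$-point uniform metric the deterministic competitive ratio is
$\Theta(m\log(en/m))$, while the randomized ratio is $\Theta(\log n)$ already for $m=2$. We give a
short proof of this theorem. The upper bound rests on the observation that the states that have
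accrued unit cost are cut out by a halfspace in $\RR^m$. It follows that by waiting at $8m$ well-chosen
states, one after another, an algorithm can halve the set of states that are still cheap. No
amortization is needed. The same proof applies to infinite sets of requests that span a space of
dimension $m$. Both lower bounds come from a single version of the binary search adversary of
Bubeck and Rabani.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
In a metrical task system, an online algorithm moves among $n$ states to serve requests, paying for
both movement and service. Borodin, Linial, and Saks~\cite{BLS92} defined the model and proved that
the deterministic competitive ratio is always $2n-1$. They also proved that the randomized ratio on a
uniform metric is $\Theta(\log n)$. The worst randomized ratio over all $n$-point metrics is now known
to be $\Theta(\log^2 n)$~\cite{BCLL21,BCR23}.

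These bounds allow arbitrary requests, but an application often has only a few kinds. Burley and
Irani~\cite{BI97} therefore made the set of allowed requests part of the system. On uniform metrics
they came within a factor of $O(\log n)$ of the best ratio for any given set. Bubeck and
Rabani~\cite{BR20} asked what can be guaranteed in terms of the size $m$ of the set. Their main
theorem answers this for uniform metrics, where the deterministic ratio is $\Theta(m\log(en/m))$ and
the randomized ratio is $\Theta(\log n)$ even with two requests. Gan, Sun, and Umboh~\cite{GSU26}
recently improved the companion results of~\cite{BR20} on metrical service systems, and asked whether
their primal-dual method can also yield this deterministic bound. We know of no proof of the theorem
other than the original one.

The harder part of that proof is the upper bound. The algorithm of~\cite{BR20} picks a state such that,
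under each request, a $1/m$ fraction of the remaining states pay at least as much. It relocates whenever
a $1/(2m)$ fraction of them have accrued unit cost, and it switches to a different algorithm when few
states remain. The analysis bounds the number of relocations, and then bounds the service cost through
a recurrence for a truncated average over a changing set of states.

\paragraph{Our results.}
We prove the upper bound by a different route. Call a state saturated once it has accrued unit cost.
The classical strategy of~\cite{BLS92} waits at an unsaturated state until it is saturated, and then picks
another. Each such visit has constant cost, so it is enough to count visits. The cost that a state accrues
is a linear function of the $m$ request counts, so the saturated states lie in a halfspace of $\RR^m$
and the other states lie outside it. From this we deduce that any set of states contains at most $8m$
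states whose saturation forces the saturation of half the set. After $\lceil\log_2(n/m)\rceil$ halvings
at most $m$ states remain, and the bound follows. Because the argument uses only dimension, it extends
to request sets of rank $m$ (Section~\ref{sec: discussion}).

The halving step is the case $\varepsilon=1/2$ of the $\varepsilon$-net theorem of Haussler and
Welzl~\cite{HW87} for halfspaces. We prove it from scratch by a short count, a variant of the sampling
arguments of~\cite{VC71,HW87}. Shrinking a problem with such a sample is a standard technique in
computational geometry~\cite{Cla87}. Our contribution is to apply it to task systems.

The ideas behind the lower bounds are those of~\cite{BR20}: geometrically growing costs, binary search,
and $m/2$ disjoint copies of the construction. We arrange them so that one adversary gives both the
deterministic and the randomized bound, for all $n$ and $m$. The same requests give a short form of the
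argument of~\cite{BR20} for paired-uniform metrics, which is their other theorem on task systems. We do
not revisit their results on metrical service systems.

\section{Definitions and Results}

Let ${\cal M}=(X,d)$ be a metric space with $n\ge 2$ points, called {\em states}. A {\em request} is a
function $r:X\to[0,\infty]$ that is finite somewhere. Starting from a given state $s_0$, an online
algorithm sees the request $\rho_t$ at step $t$, then chooses a state $s_t$ and pays
$d(s_{t-1},s_t)+\rho_t(s_t)$. Write $z^*(\rho)$ for the least offline cost of the sequence $\rho$.
An algorithm is {\em $c$-competitive} if its expected cost on every fixed sequence $\rho$ is at most
$c\cdot z^*(\rho)+a$, where $a$ does not depend on $\rho$.

We follow the notation of~\cite{BR20}. The infimal competitive ratios of deterministic and of randomized
algorithms are $c^{\detr}_{\cal M}$ and $c^{\rand}_{\cal M}$. If all requests belong to a set ${\cal R}$
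that the algorithm knows, they are $c^{\detr}_{\cal M,R}$ and $c^{\rand}_{\cal M,R}$. The suprema of
these over $|{\cal R}|=m$ are $c^{\detr}_{{\cal M},m}$ and $c^{\rand}_{{\cal M},m}$; both are
nondecreasing in $m$. The space is {\em uniform} if all nonzero distances are equal, and we scale them
to be $1$. Logarithms are to base $2$.

The upper bounds for unrestricted requests are classical, and we quote them as~\cite{BR20} does.

\begin{theorem}[Borodin et al.~\cite{BLS92}]\label{thm: BLS}
Every $n$-point metric space has $c^{\detr}_{\cal M}=2n-1$. If ${\cal M}$ is uniform, then
$c^{\rand}_{\cal M}\le 2(1+\frac12+\cdots+\frac1n)$.
\end{theorem}

The theorem that we reprove is the following.

\begin{theorem}[{Bubeck and Rabani~\cite[Theorem 4]{BR20}}]\label{thm: uniform}
Let ${\cal M}$ be an $n$-point uniform metric space, and let $2\le m\le n$. Then
$$c^{\detr}_{{\cal M},m}=\Theta(m\log(en/m))
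\qquad\mbox{and}\qquad
c^{\rand}_{{\cal M},2}=\Theta(c^{\rand}_{\cal M})=\Theta(\log n).$$
\end{theorem}

The condition $m\ge2$ is implicit in~\cite{BR20}. With only one request, staying at its cheapest state
is $1$-competitive.

A {\em paired-uniform} space consists of $n/2\ge 2$ pairs of points, with distance $1$ inside a pair and
a large distance $C$ between different pairs. We take $C\ge n$. Such a space is a hierarchically
separated tree, and Bubeck et al.~\cite{BCLL21} proved that $c^{\rand}_{\cal M}=O(\log n)$ for every
such tree with $n$ leaves. This fact is used only in the next theorem.

\begin{theorem}[{Bubeck and Rabani~\cite[Theorem 5]{BR20}}]\label{thm: paired}
Let ${\cal M}$ be an $n$-point paired-uniform space. Then
$$c^{\detr}_{{\cal M},2}=\Theta(n)\qquad\mbox{and}\qquad c^{\rand}_{{\cal M},2}=\Theta(\log n).$$
\end{theorem}

\section{Proofs}

A sequence of requests {\em saturates} a state $x$ if its costs at $x$ add up to at least $1$. We will use
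the elementary fact that $k\ge m$ hyperplanes cut $\RR^m$ into at most
$\sum_{j\le m}\binom{k}{j}\le(ek/m)^m$ regions~\cite[Section 6.1]{Mat02}. (A new hyperplane adds as
many regions as the number of pieces into which the old ones cut it, so this follows by induction from
Pascal's rule.)

\begin{lemma}\label{lm: net}
Let $|{\cal R}|=m$. Every nonempty set $S\subseteq X$ has a subset $T$ of size at most $8m$ such that any
sequence of requests from ${\cal R}$ that saturates all of $T$ saturates at least half of $S$.
\end{lemma}

\begin{proof}
Put $k=8m$. Given states $x_1,\dots,x_k$, call $I\subseteq\{1,\dots,k\}$ a {\em pattern} if
$I=\{i:\sigma\mbox{ saturates }x_i\}$ for some sequence $\sigma$ of requests from ${\cal R}$.

There are few patterns. Replace infinite costs by $1$, which does not affect saturation. A sequence with
$w_r$ copies of each $r\in{\cal R}$ saturates $x_i$ iff $\sum_r w_r\, r(x_i)\ge1$. Scaling $w\in\RR^m$ up
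slightly preserves the outcomes of these $k$ tests and moves $w$ off the hyperplanes that they define.
So there are at most as many patterns as regions, that is, at most $(8e)^m<22^m$.

Now suppose that the lemma fails. For every $T\subseteq S$ with $|T|\le k$, fix a sequence $\sigma_T$
that saturates all of $T$ but less than half of $S$. Draw $x_1,\dots,x_k$ from $S$ uniformly and
independently. Fix $I$, condition on the $x_i$ with $i\in I$, and let $T$ be the set of these states.
Each of the other $k-|I|$ draws is left unsaturated by $\sigma_T$ independently with probability at
least $1/2$. Hence $I$ is a pattern with probability at least $2^{-(k-|I|)}$, and the expected number of
patterns is at least
$$\sum_I 2^{-(k-|I|)}=(3/2)^{8m}>25^m.$$
This is a contradiction.
\end{proof}

\begin{lemma}\label{lm: upper}
If ${\cal M}$ is uniform and $m\le n$, then $c^{\detr}_{{\cal M},m}\le 28\,m\log(2n/m)$.
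\end{lemma}

\begin{proof}
Divide the input into phases, ending a phase as soon as its requests saturate every state. Any solution
pays at least $1$ in a completed phase, whether or not it moves. A state is {\em alive} if the current
phase has not yet saturated it.

To {\em visit} an alive state $x$, serve the requests at $x$ until one arrives that saturates $x$, and serve
that last request $\rho_t$ at its cheapest state. A visit involves at most two moves and less than one
unit of service before $\rho_t$, so it costs at most $3+\min_y\rho_t(y)$. Over the whole input, these
minima add up to at most $z^*(\rho)$.

In each phase the algorithm repeats the following round. Let $S$ be the set of alive states, and let $T$
be given by Lemma~\ref{lm: net}. Visit alive states of $T$, in any order, until there are none.

When a round ends, the requests of the phase so far saturate all of $T$, and therefore at least half
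of $S$. So after $\lceil\log(n/m)\rceil$ rounds at most $m$ states are alive, and at most $m$ further
visits are possible. The number of visits in a phase is thus at most
$$V=8m\lceil\log(n/m)\rceil+m\le 9m\log(2n/m).$$
There are at most $z^*(\rho)+1$ phases, so the algorithm pays at most $(3V+1)\,z^*(\rho)+3V$.
\end{proof}

We turn to the lower bounds.

\begin{lemma}\label{lm: hit}
Let $x_1,\dots,x_\ell$ be distinct states, and let $K\ge2$ be an integer. There is a request $r$ such that,
for every $a\in\{1,\dots,\ell\}$, some number of copies of $r$ cost at least $1$ in total at each of
$x_a,\dots,x_\ell$, and at most $1/K$ at every other state of $X$.
\end{lemma}

\begin{proof}
Let $r(x_j)=K^{j-\ell}$, and let $r$ be zero elsewhere. Then $K^{\ell-a}$ copies cost $K^{j-a}$ at $x_j$.
\end{proof}

We say that these copies {\em hit} the suffix $x_a,\dots,x_\ell$. An algorithm that is in the suffix when
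they begin pays at least $1$, either by moving or by staying.

\begin{lemma}\label{lm: lower}
If ${\cal M}$ is uniform and $2\le m\le n$, then
$c^{\detr}_{{\cal M},m}\ge\frac1{12}\,m\log(2n/m)$ and
$c^{\rand}_{{\cal M},2}\ge\frac14\lfloor\log n\rfloor$.
\end{lemma}

\begin{proof}
Let $k=\lfloor m/2\rfloor$ and $q=\lfloor\log(n/k)\rfloor\ge1$. Partition $X$ into $k$ lists, each with
at least $2^q$ states. Apply Lemma~\ref{lm: hit} with $K=n$ to each list and to its reversal. This gives
at most $m$ requests, with which we can hit any prefix or suffix of any list.

The input consists of arbitrarily many phases of $kq$ rounds each. In a round, take the list that contains
the algorithm's state. Cut it into a prefix and a suffix, dividing as evenly as possible its states that
have not yet been hit in this phase. Then hit one of the two parts. Whichever part is chosen, at least
$\lfloor u/2\rfloor$ of the list's $u$ unhit states remain unhit. Some list is cut at most $q$ times in the
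phase, so some state is never hit. An offline solution that spends the phase there pays at most
$1+kq/n\le2$.

Against a deterministic algorithm, always hit the part that contains its state. It pays at least $kq$ per
phase. As $k\ge m/3$ and $q\ge\frac12\log(2n/m)$, its ratio is at least
$kq/2\ge\frac1{12}\,m\log(2n/m)$.

Against a randomized algorithm, take $m=2$ and choose the part by a fair coin. There is only one list, so
the input is independent of the algorithm. In each round the algorithm's state is hit with probability
$1/2$, so its expected cost is at least $q/2$ per phase. For any number of phases, some fixed outcome of
our coins costs it at least this average. Its ratio is therefore at least $q/4$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm: uniform}}
Lemmas~\ref{lm: upper} and~\ref{lm: lower} give the deterministic bounds. Lemma~\ref{lm: lower} and
Theorem~\ref{thm: BLS} give
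$\frac14\lfloor\log n\rfloor\le c^{\rand}_{{\cal M},2}\le c^{\rand}_{\cal M}=O(\log n)$.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm: paired}}
The upper bounds hold for unrestricted requests, by the results quoted in Section~2. For the randomized
lower bound, treat each pair as one point of a uniform space, and use the two requests of
Lemma~\ref{lm: lower} multiplied by $C$. Moves inside a pair are then useless, so the ratio is at least
$\frac14\lfloor\log(n/2)\rfloor$.

For the deterministic lower bound, let the pairs be $\{x_j,y_j\}$ for $1\le j\le p=n/2$. Apply
Lemma~\ref{lm: hit} with $K=\lceil C\rceil$ to the lists $x_1,\dots,x_p$ and $y_p,\dots,y_1$. In a round
that starts with the algorithm in pair $a$, repeat the following $K$ times: hit $\{x_j:j\ge a\}$, then hit
$\{y_j:j\le a\}$. The algorithm either leaves the pair or pays at least $1$ per repetition, so the round
costs it at least $C$. In a phase of $p-1$ rounds, there is a pair $b$ in which no round starts. An offline
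solution moves to this pair, and spends each round at $x_b$ if $b<a$ and at $y_b$ if $b>a$. It is never
hit, so the phase costs it at most $C+2(p-1)\le2C$. The ratio is at least $(p-1)/2$.
\end{proofof}

\section{Discussion}\label{sec: discussion}

\paragraph{Low rank.}
The number of requests enters the upper bound only as a dimension. We can therefore replace it by rank,
a parameter that has been studied for regret minimization in~\cite{HKLM16}.

\begin{corollary}\label{cor: rank}
Let ${\cal M}$ be uniform, and let ${\cal R}$ be any set of finite-valued requests that lies in a linear
subspace of $\RR^X$ of dimension $m\ge1$. Then $c^{\detr}_{\cal M,R}\le28\,m\log(2n/m)$.
\end{corollary}

\begin{proofof}{Corollary~\ref{cor: rank}}
Fix a basis $b_1,\dots,b_m$ of the subspace. A sequence whose sum is $\sum_j w_jb_j$ saturates $x$ iff
$\sum_j w_jb_j(x)\ge1$. So the count of patterns in Lemma~\ref{lm: net} is still valid. The rest of that
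proof, and the proof of Lemma~\ref{lm: upper}, are unchanged.
\end{proofof}

For $m\ge2$ this is tight up to a constant factor, because the requests in Lemma~\ref{lm: lower} are
finite-valued. The rule for choosing a state in~\cite{BR20} does not carry over to this setting. For
example, on $X=\{1,\dots,n\}$ the requests $r_y(x)=1+\cos(2\pi(x-y)/n)$ have rank at most $3$, yet every
state $y$ is the unique most expensive state of some request.

\paragraph{Open problems.}
The theorems above make no claim about running time. Still, the state chosen in~\cite{BR20} can be found
by sorting, whereas our proof of Lemma~\ref{lm: net} only shows that $T$ exists. Can the bound of
Corollary~\ref{cor: rank} be attained deterministically in time polynomial in both $n$ and $m$? It would
also be interesting to know whether halving helps for parametrized task systems on weighted stars, a
case that is listed as open in~\cite{GSU26}.

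\end{document}
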